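# Charge gap in Kondo lattice systems at weak coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled Kondo chain is proved to be an insulator at weak exchange coupling, for either sign of the coupling $J$ and every value of the localized spin. The charge gap is bounded above and below by multiples of $|J|$, uniformly in the length. For large spin, the gap is established at every $J\ne0$ on the chain, and at any fixed exchange field, however small, on the square lattice. The proofs use the pseudospin symmetry to turn an approximate bound on the local charge into exact neutrality of all low-energy states.

## 1 Introduction

### 1.1 Background

The Kondo lattice model (KLM) at half filling is the standard model of a Kondo insulator. Its rigorous theory is built on Lieb's spin reflection positivity [12]. Yanagisawa and Shimoi [24] and Tsunetsugu [20] proved that the ground state is unique and found its total spin. Miyao and Tominaga [15] extended these results to systems with electron-phonon interactions. These theorems concern a fixed finite lattice, and they do not decide whether the model is insulating.

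Numerical studies indicate that the chain has a charge gap for every $J\neq0$, and that this gap is linear in $J$ at weak coupling [18, 21, 22]. A semiclassical explanation was proposed by Tsvelik [23]. The same linear law is observed on the square lattice [2].

Much less has been proved. Tian [19] bounded the charge gap from below by the spin gap. At weak coupling, however, the spin gap is expected to be exponentially small or zero. Strong coupling can be treated by expanding around the atomic limit [3]. Even in that regime, a charge gap above possibly gapless spin excitations is delicate: for the Hubbard model in $d>1$ it was obtained only recently, by Grover [6]. At weak coupling no such expansion is available, because the system at $J=0$ is a metal together with a macroscopically degenerate family of spins.

In this paper we prove the existence of the gap, and the linear law, in this regime. To our knowledge, no volume-independent charge gap was previously known for the quantum KLM away from strong coupling.

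### 1.2 Main results

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, where $d\in\{1,2\}$ and $L$ is even. Each site carries conduction electrons $c_{x\sigma}$ and a spin $\boldsymbol S_x$ of magnitude $S\in\{\frac12,1,\frac32,\dots\}$. We consider

$$
H=-\sum_{\langle x,y\rangle}\sum_{\sigma=\uparrow,\downarrow}(c^*_{x\sigma}c_{y\sigma}+c^*_{y\sigma}c_{x\sigma})+J\sum_{x\in\Lambda}\boldsymbol s_x\cdot\boldsymbol S_x ,
\qquad \boldsymbol s_x=\tfrac12c_x^*\boldsymbol\sigma c_x .
\tag{1.1}
$$

The first sum runs over nearest-neighbour bonds, and $H$ acts on the full Fock space tensored with the spin space. Let $E_N$ be the lowest energy with $N$ conduction electrons. The *charge gap* is

$$
\Delta_L=\min_{N\ne|\Lambda|}E_N-E_{|\Lambda|}.
$$

**Theorem 1.1.** *Let $d=1$. For every $\varepsilon>0$ there is an $a>0$ with the following property. Suppose that $J\ne0$ and that one of the following holds:*

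*(i) $|J|S\le a$;  (ii) $|J|S\ge 1/a$;  (iii) $S\ge1/a$.*

*Then, for all sufficiently large even $L$,*

$$
(1-\varepsilon)\frac{|J|S}{4}\le\Delta_L\le\frac{|J|(S+1)}2+\frac{2\pi}L .
\tag{1.2}
$$

**Theorem 1.2.** *Let $d=2$. For every $\varepsilon>0$ and $\lambda>0$ there is an $S_0$ such that, if $S\ge S_0$ and $|J|S=\lambda$, then (1.2) holds for all sufficiently large even $L$.*

The difficulty is that $\Delta_L$ is a difference of two extensive energies, neither of which can be computed. Any error per site eventually exceeds it. For the chain, our next theorem removes this obstacle at all values of the parameters.

Write $\mathsf E(A)=\inf\operatorname{spec}A$, $n_x=c_x^*c_x$ and $Q=\sum_x(n_x-1)$. For $d=1$, set

$$
e(\mu)=\lim_{L\to\infty}L^{-1}\mathsf E(H-\mu Q).
$$

The limit exists by subadditivity and is independent of the boundary condition.

**Theorem 1.3.** *Let $d=1$. For every $\varepsilon>0$ there is a $\delta>0$, independent of $J$ and $S$, with the following property. If*

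$$
e(0)-e(\mu)<\delta\min\{\mu,\mu^2\}
\tag{1.3}
$$

*for a single value $\mu>0$, then $\Delta_L\ge(1-\varepsilon)\mu$ for all sufficiently large even $L$.*

**Remark 1.4.**

1. At weak coupling, $\Delta_L$ is much larger than the spectral gap. The chain has a neutral excitation of energy $O((|J|S)^{5/4})$; see Remark 4.5.
2. The proof of Theorem 1.3 squares a small quantity each time a length is doubled. In this respect it resembles the purity bootstrap for the Haldane gap [7, 17]. That method controls the entire low-energy spectrum, whereas ours requires no information on neutral excitations.
3. Theorem 1.1 does not settle the full conjecture. For each of finitely many spins, a compact interval of values $|J|>0$ remains open.

### 1.3 Examples

**Example 1.** For the usual chain with $S=\frac12$ and small $|J|$, the gap lies asymptotically between $|J|/8$ and $3|J|/4$. The numerical value is about $J/4$ per electron [18].

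**Example 2.** A chain with a sufficiently large spin is insulating for every $J\neq0$. This includes integer $S$, for which the spin excitations are predicted to be gapless [23].

**Example 3.** On the square lattice, fix $|J|S=10^{-3}$. The exchange field is then tiny compared with the bandwidth $8$. Nevertheless, for large $S$ it opens a gap on the entire Fermi surface.

### 1.4 Organization

Section 2 collects the basic inequalities and proves the upper bound in (1.2). Theorem 1.3 is proved in Section 3. In Section 4 we compute the energy density at weak coupling and deduce Theorem 1.1. Section 5 treats the square lattice, and Section 6 discusses what remains open. Auxiliary estimates are placed in two appendices.

## 2 Basic operator inequalities

### 2.1 Pseudospin rotations

Let $(-1)^x$ be the sublattice sign. The pseudospin operators [25] are

$$
\eta_x^+=\eta^1_x+i\eta^2_x=(-1)^xc^*_{x\uparrow}c^*_{x\downarrow},\qquad \eta_x^3=\tfrac12(n_x-1).
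$$

They satisfy the $\mathfrak{su}(2)$ relations and commute with all spin operators. For real $f$, put

$$
\eta^a(f)=\sum_xf_x\eta^a_x,\qquad Q(f)=2\eta^3(f),\qquad\|\nabla f\|^2=\sum_{\langle x,y\rangle}|f_x-f_y|^2 .
$$

The hopping term on a bond $\langle x,y\rangle$ has norm $2$ and commutes with $\eta^a_x+\eta^a_y$. Hence $H$ is invariant under global pseudospin rotations. Moreover, $A=\eta^a(f)$ satisfies $\|[A,[A,H]]\|\le2\|\nabla f\|^2$, so that

$$
\|e^{isA}He^{-isA}-H-is[A,H]\|\le s^2\|\nabla f\|^2 .
\tag{2.1}
$$

This bound and the next lemma remain true if signs of hopping terms are changed, or if the $\boldsymbol S_x$ are replaced by classical vectors.

**Lemma 2.1.** *If $|F|\le1$ and $0<\varepsilon<1$, then*

$$
H-(1-\varepsilon)\mu Q(F)\ge\mathsf E(H-\mu Q)-\varepsilon^{-1}\|\nabla F\|^2 .
$$

*Proof.* Let $\vartheta=\arccos((1-\varepsilon)F)$, so that $\|\nabla\vartheta\|^2\le\varepsilon^{-1}\|\nabla F\|^2$. Conjugate $H-\mu Q$ by $e^{\pm i\eta^2(\vartheta)}$ and average over the sign. By (2.1), the average differs from $H-\mu Q(\cos\vartheta)$ by at most $\|\nabla\vartheta\|^2$. ∎

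From now on, $K=H-\mathsf E(H)$, and $P_E$ is the spectral projection of $K$ for $[0,E]$. By symmetry,

$$
N_E(f)=\|P_E\eta^a(f)P_E\|
$$

does not depend on $a$. Since $Q$ commutes with $K$ and has integer spectrum,

$$
\|P_EQP_E\|<1\quad\Longrightarrow\quad\Delta_L>E\qquad(E\ge0).
\tag{2.2}
$$

**Lemma 2.2.** *If $0\le E<E+\delta\le\mu$, then*

$$
\|(1-P_{E+\delta})\eta^a(f)P_E\|\le2\sqrt\mu\,\|\nabla f\|/\delta .
$$

*Proof.* Let $A=\eta^a(f)$. Use $e^{isA}Ke^{-isA}\ge0$ and (2.1) with $s=\pm\sqrt\mu/\|\nabla f\|$. This gives

$$
\|(K+\mu)^{-1/2}[K,A](K+\mu)^{-1/2}\|\le\|\nabla f\|/\sqrt\mu .
$$

The operator $X=(1-P_{E+\delta})AP_E$ solves $KX-XK=Y$, where $Y=(1-P_{E+\delta})[K,A]P_E$. Thus $X=\sum_{n\ge0}K^{-n-1}YK^n$. The $n$th term has norm at most $2\sqrt\mu\|\nabla f\|E^n(E+\delta)^{-n-1}$, and summation gives the claim. ∎

### 2.2 Classical spins

Set

$$
m=\tfrac12|J|S,\qquad\boldsymbol\tau_x=\operatorname{sgn}(J)\,\boldsymbol S_x/S .
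$$

Let $T$ be minus the adjacency matrix, acting on $\ell^2(\Lambda)\otimes\mathbb C^2$. Then $H=d\Gamma(T+V)$, where $V=m\boldsymbol\sigma\cdot\boldsymbol\tau$ and $d\Gamma(A)=\sum_{ij}A_{ij}c_i^*c_j$. We write $M_a=(T^2+a^2)^{1/2}$ and $M=M_m$.

The spin coherent states $|\Omega\rangle$, $\Omega\in\mathbb S^2$, satisfy [11]

$$
\int|\Omega\rangle\langle\Omega|\,d\Omega=1,\qquad(S+1)\int\Omega\,|\Omega\rangle\langle\Omega|\,d\Omega=\boldsymbol S,\qquad\langle\Omega|\boldsymbol S|\Omega\rangle=S\Omega ,
$$

where $d\Omega$ is uniform with total mass $2S+1$. Measuring the spins of a set $B$ in these states produces random directions $\Omega_x$, together with a conditional state $\langle\cdot\rangle_\nu$ of the other degrees of freedom. Put $\nu_x=\operatorname{sgn}(J)(1+1/S)\Omega_x$, so that $|\nu_x|\le3$. For every operator $X(\boldsymbol\tau)$ that is affine in the measured spins, and for distinct $x,y\in B$,

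$$
\langle X(\boldsymbol\tau)\rangle=\mathbb E\langle X(\nu)\rangle_\nu,\qquad\mathbb E\,\nu_x\cdot\nu_y=\langle\boldsymbol\tau_x\cdot\boldsymbol\tau_y\rangle\le1 .
\tag{2.3}
$$

The next lemma adapts the inequality of Kennedy and Lieb [10].

**Lemma 2.3.** *Let $\nu:\Lambda\to\mathbb R^3$ and $V_\nu=m\boldsymbol\sigma\cdot\nu$. Let $\Pi=1_{\{|T|\le\rho\}}$ with $0<\rho\le\infty$, and put $h=\Pi(T+V_\nu)\Pi$ and $Q_\Pi=d\Gamma(\Pi)-\frac12\operatorname{Tr}\Pi$. If $a>0$ and $|\mu|\le a/2$, then*

$$
d\Gamma(h)-\mu Q_\Pi\ge-\tfrac12\operatorname{Tr}\Pi M_a-\tfrac14\operatorname{Tr}\big[(V_\nu\Pi V_\nu-a^2)\Pi M_a^{-1}\big].
$$

*The last term vanishes if $\Pi=1$ and $m|\nu_x|=a$ for all $x$.*

*Proof.* We work on $\operatorname{ran}\Pi$. Time reversal followed by multiplication by $(-1)^x$ maps $h$ to $-h$, so the spectrum of $h$ is symmetric. The lowest eigenvalue of the left side is therefore

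$$
-\tfrac12\operatorname{Tr}|h-\mu|=-\tfrac12\sum_{\lambda\in\operatorname{spec}h}\max\{|\lambda|,|\mu|\},
$$

where eigenvalues are counted with multiplicity. If $hu=\lambda u$ and $\|u\|=1$, then

$$
\tfrac12\langle u,(M_a+hM_a^{-1}h)u\rangle=\tfrac12\langle u,(M_a+\lambda^2M_a^{-1})u\rangle\ge\max\{|\lambda|,a/2\}.
$$

Hence the lowest eigenvalue is at least $-\frac14\operatorname{Tr}(\Pi M_a+hM_a^{-1}h)$. Terms linear in $V_\nu$ have zero spin trace, and $T^2=M_a^2-a^2$. This gives the stated bound. ∎

For the Néel configuration $\nu_x=\pm(-1)^x\boldsymbol e_3$ we have $(T+V_\nu)^2=M^2$. The corresponding product trial state shows that

$$
\mathsf E(H)\le-\tfrac12\operatorname{Tr}M .
\tag{2.4}
$$

### 2.3 The upper bound in (1.2)

We may assume $\Delta_L>0$, so that a ground state $\psi$ of $H$ satisfies $Q\psi=0$. Choose a normalized plane wave $u$ whose eigenvalue $\xi$ for $T$ satisfies $|\xi|\le2\pi/L$. For $a_\sigma=\sum_x\bar u_xc_{x\sigma}$,

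$$
[H,a_\sigma]=-\xi a_\sigma-\tfrac J2b_\sigma,\qquad b_\sigma=\sum_x\bar u_x(\boldsymbol\sigma\cdot\boldsymbol S_x\,c_x)_\sigma .
$$

A direct computation gives

$$
\sum_\sigma\{b_\sigma,b_\sigma^*\}=\sum_x|u_x|^2\big(2S(S+1)-4\boldsymbol s_x\cdot\boldsymbol S_x\big)\le2(S+1)^2 .
$$

Choose $\sigma$ with $\langle\psi,\{b_\sigma,b_\sigma^*\}\psi\rangle\le(S+1)^2$. The vectors $a_\sigma\psi$ and $a_\sigma^*\psi$ are charged, and their squared norms add up to $1$. Consequently

$$
\Delta_L\le\big(\|Ka_\sigma\psi\|^2+\|Ka_\sigma^*\psi\|^2\big)^{1/2}\le|\xi|+\tfrac12|J|(S+1). \qquad ∎
$$

## 3 From small compressibility to a gap

### 3.1 Strategy

In this section $d=1$, and we prove Theorem 1.3 in two steps. First, reflection positivity in space converts (1.3) into a bound on the charge in a finite interval, valid in every low-energy state. Second, the relation $[\eta^1,\eta^2]=i\eta^3$ carries this bound to longer and longer intervals, until (2.2) applies.

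For an integer $\ell\le L/2$, define

$$
u_{\ell,x}(y)=\big(1-\operatorname{dist}(x,y)/\ell\big)_+,\qquad U_{\ell,x}=u_{\ell,x-\ell}+u_{\ell,x}+u_{\ell,x+\ell}.
$$

If $4\ell\le L$, then $0\le U_{\ell,x}\le1$ and

$$
U_{\ell,x}u_{\ell,x}=u_{\ell,x},\qquad\|\nabla u_{\ell,x}\|^2=\|\nabla U_{\ell,x}\|^2=\frac2\ell,\qquad u_{2\ell,x}=u_{\ell,x}+\tfrac12(u_{\ell,x-\ell}+u_{\ell,x+\ell}).
\tag{3.1}
$$

### 3.2 Step 1: A bound on the local charge

Let $H^\pm$ be obtained from $H$ by multiplying the hopping on one bond by $\pm(-1)^{L/2+1}$. One of these two operators is $H$ itself. The modified bond can be moved by a gauge transformation.

The following is Lieb's reflection inequality [13], in the ground state form of Macris and Nachtergaele [14]. We check that it accommodates the localized spins.

**Lemma 3.1.** *Let $\theta$ be the reflection through two antipodal bonds, and let $v$ be supported in one of the two halves of the ring. Then*

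$$
\mathsf E(H^\pm-Q(v))\ge\tfrac12\mathsf E\big(H^+-Q(v-v\circ\theta)\big)+\tfrac12\mathsf E(H^+).
$$

*Proof.* We may take the half to be $\{1,\dots,L/2\}$, with $\theta x=1-x$, and place the modified bond at $\{L/2,1-L/2\}$. On the Hilbert space of this half, let $\mathsf c_{x\sigma}$ be the annihilators, written as real matrices. Let $\mathsf S_x$ be the spins and $\mathsf P$ the fermion parity. The full system is represented by

$$
c_{x\sigma}=\mathsf c_{x\sigma}\otimes1,\quad c_{\theta x,\sigma}=(-1)^{x+1}\mathsf P\otimes\mathsf c^*_{x\sigma}\mathsf P,\quad\boldsymbol S_x=\mathsf S_x\otimes1,\quad\boldsymbol S_{\theta x}=-1\otimes\overline{\mathsf S}_x .
$$

The second factor then carries $\boldsymbol s_{\theta x}$ as $-\overline{\boldsymbol s_x}$, and $n_{\theta x}-1$ as $-(n_x-1)$. If $B$ is the Hamiltonian of the open half chain and $A=B-Q(v)$, we obtain

$$
H^\pm-Q(v)=A\otimes1+1\otimes\overline B-\sum_i\kappa_i\,C_i\otimes C_i .
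$$

Here the $C_i$ are the real matrices $\mathsf c_{x\sigma}^*\mathsf P$ and their adjoints, for $x\in\{1,L/2\}$. The $\kappa_i$ are signs, all positive for $H^+$.

Identify a vector with a matrix $X$. Its energy is

$$
\operatorname{Tr}XX^*A+\operatorname{Tr}X^*XB-\sum_i\kappa_i\operatorname{Tr}X^*C_iXC_i^* .
$$

Put $X_1=(XX^*)^{1/2}$ and $X_2=(X^*X)^{1/2}$. The singular value decomposition and the Schwarz inequality give

$$
2|\operatorname{Tr}X^*C_iXC_i^*|\le\operatorname{Tr}X_1C_iX_1C_i^*+\operatorname{Tr}X_2C_iX_2C_i^* .
$$

So the energy of $X$ is at least the mean of the energy of $X_1$ for $H^+-Q(v-v\circ\theta)$ and the energy of $X_2$ for $H^+$. ∎

**Proposition 3.2.** *Let $L\ge10\ell$ and $0<\varepsilon<1$, and put $p_L=L^{-1}[\mathsf E(H^+)-\mathsf E(H^+-\mu Q)]$. For $f=u_{\ell,x}$ or $f=U_{\ell,x}$,*

$$
\pm(1-\varepsilon)\mu Q(f)\le K+10\ell p_L+\frac{10}{\varepsilon\ell}+\frac{\pi^2}L .
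\tag{3.2}
$$

*Proof.* We reflect repeatedly, as in the chessboard estimate [4]. The function $\pm f$ is supported in an interval of $4\ell+1$ sites and vanishes at its endpoints. Apply Lemma 3.1 at a bond adjacent to this interval, and repeat with the doubled interval. Stop when its length $2^k(4\ell+1)$ exceeds $L/2$; then $2^{-k}\le10\ell/L$.

The resulting function $F$ satisfies $|F|\le1$ and $\|\nabla F\|^2\le L/\ell^2$. By Lemma 2.1,

$$
\mathsf E(H^+)-\mathsf E\big(H\mp(1-\varepsilon)\mu Q(f)\big)\le2^{-k}\Big[\mathsf E(H^+)-\mathsf E\big(H^+-(1-\varepsilon)\mu Q(F)\big)\Big]\le2^{-k}L\Big(p_L+\frac1{\varepsilon\ell^2}\Big).
$$

Note that $p_L\ge0$, by the symmetry $Q\to-Q$.

It remains to show $\mathsf E(H^-)\le\mathsf E(H^+)+\pi^2/L$. Multiply all right-moving hoppings of $H^+$ by $e^{\pm i\pi/L}$, and their adjoints by the conjugate phase. Both resulting operators are gauge equivalent to $H^-$. Their mean differs from $H^+$ by at most $2L(1-\cos\frac\pi L)\le\pi^2/L$. ∎

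### 3.3 Step 2: Passing to all length scales

**Proposition 3.3.** *For $0<\varepsilon<1/6$ there is a constant $C_\varepsilon$ with the following property. Let $C_\varepsilon/\mu\le\ell\le L/4$ and $2\varepsilon\mu\le E\le\mu$. Suppose that $\|P_EQ(f)P_E\|\le1-\varepsilon$ for all $f=u_{\ell,x}$ and $f=U_{\ell,x}$. Then $\Delta_L>E-2\varepsilon\mu$.*

*Proof.* For $4r\le L$, (3.1) gives $[\eta^1(U_{r,x}),\eta^2(u_{r,x})]=i\eta^3(u_{r,x})$. Compress this identity by $P_{E'}$, and insert $P_{E'+\delta}+(1-P_{E'+\delta})$ between the factors. Lemma 2.2 yields

$$
N_{E'}(u_{r,x})\le2N_{E'+\delta}(U_{r,x})\,N_{E'+\delta}(u_{r,x})+\frac{16\mu}{r\delta^2}\qquad(E'+\delta\le\mu).
\tag{3.3}
$$

First apply (3.3) $n$ times with $r=\ell$ and $\delta=\varepsilon\mu/n$. Since $2N_E(U_{\ell,x})\le1-\varepsilon$, we get

$$
N_{E-\varepsilon\mu}(u_{\ell,x})\le(1-\varepsilon)^n+\frac{16n^2}{\varepsilon^3C_\varepsilon}\le\frac1{24},
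$$

provided that $n$, and then $C_\varepsilon$, are chosen large.

Next put

$$
\ell_k=2^k\ell,\qquad\delta_k=\tfrac14\varepsilon\mu\,2^{-k/2},\qquad E^{(0)}=E-\varepsilon\mu,\qquad E^{(k+1)}=E^{(k)}-\delta_k .
$$

Then $E^{(k)}>E-2\varepsilon\mu$ for all $k$. Let $a_k=\max_xN_{E^{(k)}}(u_{\ell_k,x})$. As long as $4\ell_k\le L$, we have $N_{E^{(k)}}(U_{\ell_k,x})\le3a_k$, so (3.1) and (3.3) give

$$
a_{k+1}\le12a_k^2+\frac{512}{\varepsilon^2C_\varepsilon}.
$$

Enlarge $C_\varepsilon$ so that the last term is at most $1/48$. Then $a_k\le1/24$ by induction.

At the first $k$ with $\ell_k>L/4$, we use $\sum_xu_{\ell_k,x}=\ell_k$ to obtain

$$
\|P_{E^{(k)}}QP_{E^{(k)}}\|\le2La_k/\ell_k<1/3 .
$$

Now (2.2) applies. ∎

#### Completion of the proof of Theorem 1.3

Let $\varepsilon<1/6$. We may assume $C_\varepsilon\ge30/\varepsilon^2$. Take

$$
\delta=\frac{\varepsilon}{30(C_\varepsilon+1)},\qquad\ell=\lceil C_\varepsilon/\mu\rceil .
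$$

Since $p_L\to e(0)-e(\mu)$, condition (1.3) makes each of the three error terms in (3.2) at most $\varepsilon\mu/3$ for large $L$. For $E=(1-3\varepsilon)\mu$ it follows that

$$
\|P_EQ(f)P_E\|\le\frac{1-2\varepsilon}{1-\varepsilon}\le1-\varepsilon .
$$

Proposition 3.3 gives $\Delta_L>(1-5\varepsilon)\mu$. Replacing $\varepsilon$ by $\varepsilon/5$ finishes the proof. ∎

## 4 The ground state energy at weak coupling

### 4.1 The main result in Section 4

We continue with $d=1$. Let $\xi_k=-2\cos k$, and define

$$
f(m)=\int_{-\pi}^\pi\sqrt{\xi_k^2+m^2}\,\frac{dk}{2\pi},\qquad\kappa=\iint_{\xi_k>0>\xi_{k'}}\frac1{\xi_k-\xi_{k'}}\,\frac{dk\,dk'}{(2\pi)^2}<\infty .
$$

Note that $\frac1{2L}\operatorname{Tr}M\to f(m)$ as $L\to\infty$.

**Theorem 4.1.** *As $m\to0$, uniformly in $S$, in the sign of $J$ and in $0\le\mu\le m/2$,*

$$
e(\mu)=-f(m)-\frac{2\kappa}Sm^2+o(m^2).
$$

The term $2\kappa m^2/S$ is the energy of quantum spin fluctuations. It has the same order as the right side of (1.3), so its exact coefficient is needed in both directions.

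### 4.2 Strategy

The upper bound comes from a dressed Néel state. For the lower bound we split the electron modes at an energy $\rho$ with $m\ll\rho\ll1$. The low modes see only averages of many spins, and Lemma 2.3 applies to them. The high modes generate an unfrustrated spin interaction. Its total strength diverges like $\log(1/\rho)$, which makes its quantum corrections small. The coupling between the two groups of modes is controlled by averaging over $\rho$.

Throughout this section, $m$ is small and $L$ is large depending on $m$. The letters $c,C$ denote positive absolute constants.

### 4.3 Step 1: The upper bound

Since $e$ is even and concave, it suffices to treat $\mu=0$.

For even $x$ put $a_x=S_x^-/S$ and $b_x=c^*_{x\uparrow}c_{x\downarrow}$. For a finitely supported kernel $\beta$, put

$$
B_x=\sum_{y,z}\beta(y,z)\,c^*_{x+y,\uparrow}c_{x+z,\downarrow}.
$$

For odd $x$, replace $S^-$ by $S^+$ and exchange $\uparrow$ and $\downarrow$. Then

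$$
H=H_3+\tfrac{JS}2\sum_x(a_xb_x+\text{h.c.}),\qquad H_3=d\Gamma(T)+J\sum_xs_x^3S_x^3 .
$$

Let $\Psi$ have $S^3_x=(-1)^xS$, with the electrons in the corresponding ground state. It is an eigenvector of $H_3$ with eigenvalue $-\frac12\operatorname{Tr}M$. Also $a_x^*\Psi=0$, $\langle a_x^*a_x\rangle_\Psi=2/S$ and $\|a_x\|\le2$.

We use the trial state $e^G\Psi$, where $G=\frac{JS}2\sum_x(a_xB_x-\text{h.c.})$. Expand $e^{-G}He^G$ to second order in $G$. By locality, the Taylor remainder and $[[d\Gamma(V),G],G]$ have norm $O_\beta(m^3L)$, uniformly in $S$. Terms with spin flips at two different sites have zero expectation. Therefore

$$
\mathsf E(H)\le-\tfrac12\operatorname{Tr}M+\frac{2m^2}S\sum_x\operatorname{Re}\big\langle2b_x^*B_x+B_x^*[d\Gamma(T),B_x]\big\rangle_\Psi+O_\beta(m^3L).
$$

Let $L\to\infty$ and then $m\to0$. The electron state converges locally to the Fermi sea, so each summand tends to

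$$
\iint_{\xi_k>0>\xi_{k'}}\Big(2\operatorname{Re}\hat\beta(k,k')+(\xi_k-\xi_{k'})|\hat\beta(k,k')|^2\Big)\frac{dk\,dk'}{(2\pi)^2}.
$$

Here $\hat\beta$ is an arbitrary trigonometric polynomial. By approximating truncations of $-1/(\xi_k-\xi_{k'})$ in $L^2$, we make this expression arbitrarily close to $-\kappa$. This proves the upper bound.

### 4.4 Step 2: The low modes

Fix $0\le\mu\le m/2$ and a ground state $\langle\cdot\rangle$ of $H-\mu Q$. For $m^{2/3}\le\rho\le m^{1/3}$, let

$$
\Pi=1_{\{|T|\le\rho\}},\qquad\Pi_\pm=1_{\{\pm T>\rho\}}.
$$

We call a momentum $k\in2\pi\mathbb Z/L$ *low* if $|\xi_k|\le\rho$, and *high* otherwise. The high momenta with $\pm\xi_k>\rho$ form the sets $I_\pm$. Write

$$
H-\mu Q=H_{\rm lo}+H_{\rm hi},\qquad H_{\rm lo}=d\Gamma(\Pi(T+V)\Pi)-\mu Q_\Pi .
$$

We shall use the operators

$$
\Xi(q)=\frac1L\sum_{x,y}e^{-iq(x-y)}\boldsymbol\tau_x\cdot\boldsymbol\tau_y=\Xi(-q)\ge0,\qquad\sum_q\Xi(q)=(1+1/S)L\le3L .
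$$

Their classical counterparts, with $\nu$ in place of $\boldsymbol\tau$, are denoted by $\Xi_\nu(q)$.

**Lemma 4.2.** $\langle H_{\rm lo}\rangle\ge-\frac12\operatorname{Tr}\Pi M-Cm^2\rho^{2/3}\log(1/m)\,L$.

*Proof.* Measure all spins, and apply (2.3) and Lemma 2.3 with $a=m$. The error trace in that lemma equals

$$
2m^2\sum_{k\text{ low}}(\xi_k^2+m^2)^{-1/2}\Big(\frac1L\sum_{k'\text{ low}}\Xi_\nu(k-k')-1\Big).
\tag{4.1}
$$

Every difference $q=k-k'$ here lies within $2\rho$ of $\pi\mathbb Z$. At such $q$, the function $w(q)=|b^{-1}\sum_{j=1}^be^{2iqj}|^2$ is at least $1-8b^2\rho^2$. On the other hand, (2.3) gives

$$
\frac1L\sum_qw(q)\,\mathbb E\,\Xi_\nu(q)=\frac1L\sum_x\mathbb E\Big|\frac1b\sum_{j=1}^b\nu_{x+2j}\Big|^2\le1+\frac8b .
$$

With $b=\lceil\rho^{-2/3}\rceil$, the last parenthesis in (4.1) has expectation at most $C\rho^{2/3}$. The remaining sum over $k$ is at most $CL\log(1/m)$. ∎

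### 4.5 Step 3: The high modes

We begin with a rough estimate.

**Lemma 4.3.** *If $\varphi$ is a real, spin-independent Fourier multiplier with $\|\varphi\|\le1$, then $|\langle d\Gamma(\varphi V\varphi)\rangle|\le Cm^{5/4}L$.*

*Proof.* Measure all spins. Let $\gamma_\nu$ be the conditional one-particle density matrix, and let $\gamma_0=1_{\{T<0\}}$. Since $\gamma_\nu^2\le\gamma_\nu$,

$$
\|\gamma_\nu-\gamma_0\|_{\rm HS}^2\le\operatorname{Tr}\big[\gamma_\nu(1-\gamma_0)+(1-\gamma_\nu)\gamma_0\big].
$$

The right side counts particles and holes. Because $\|d\Gamma(V)-\mu Q\|\le4mL$, the kinetic energy of our ground state exceeds that of $\gamma_0$ by at most $8mL$. Treating the modes with $|\xi_k|\le\sqrt m$ separately, we find $\mathbb E\|\gamma_\nu-\gamma_0\|^2_{\rm HS}\le C\sqrt m\,L$.

Finally, $\operatorname{Tr}\varphi V_\nu\varphi\gamma_0=0$ and $\|\varphi V_\nu\varphi\|_{\rm HS}\le3m\sqrt{2L}$. The Schwarz inequality gives the claim. ∎

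Define

$$
\chi(x)=\frac2{L^2}\sum_{k\in I_+,\,k'\in I_-}\frac{e^{-i(k-k')x}}{|\xi_k|+|\xi_{k'}|},\qquad R(\rho)=\frac{2m^2}L\sum_{k\text{ high},\,k'\text{ low}}\frac{\langle\Xi(k-k')\rangle}{|\xi_k|}.
$$

**Lemma 4.4.** *With $z=1-4m/\rho$,*

$$
\langle H_{\rm hi}\rangle\ge-\tfrac12\operatorname{Tr}(1-\Pi)|T|-\frac1z\Big[m^2\sum_{x,y}\chi(x-y)\langle\boldsymbol\tau_x\cdot\boldsymbol\tau_y\rangle+R(\rho)+Cm^{9/4}\log(1/m)\,L\Big].
$$

*Proof.* We complete a square in the fermionic operators, a device also used for the dilute Fermi gas [5]. Spin indices are summed implicitly. Put

$$
K_{\rm hi}=\sum_{I_+}|\xi_k|c_k^*c_k+\sum_{I_-}|\xi_k|c_kc_k^*,\qquad W=d\Gamma\big(\Pi_+V\Pi_-+(1-\Pi)V\Pi\big)+\text{h.c.}
$$

The number of high particles and holes is at most $K_{\rm hi}/\rho$. By (2.3), the two terms $d\Gamma(\Pi_\pm V\Pi_\pm)$ and the term $-\mu(Q-Q_\Pi)$ add up to at least $-4m$ times this number. Thus

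$$
H_{\rm hi}\ge-\tfrac12\operatorname{Tr}(1-\Pi)|T|+zK_{\rm hi}+W .
$$

For $k\in I_\pm$, define a multiplier $\varphi_k$ by

$$
\varphi_k(k')=\begin{cases}(|\xi_k|+|\xi_{k'}|)^{-1},&k'\in I_\mp,\\ |\xi_k|^{-1},&k'\text{ low},\\0,&k'\in I_\pm.\end{cases}
$$

Set $\mathsf b_k=\sum_{k'}\varphi_k(k')V_{kk'}c_{k'}$, where $V_{kk'}=\frac mL\sum_xe^{-i(k-k')x}\boldsymbol\sigma\cdot\boldsymbol\tau_x$. Then

$$
W=\sum_{k\text{ high}}|\xi_k|(c_k^*\mathsf b_k+\mathsf b_k^*c_k),\qquad\{c_k^*,\mathsf b_k\}=0 .
$$

For $k\in I_+$ use $(c_k+\mathsf b_k/z)^*(c_k+\mathsf b_k/z)\ge0$. For $k\in I_-$ use $(c_k-\mathsf b_k/z)(c_k-\mathsf b_k/z)^*\ge0$. Both $\mathsf b_k^*\mathsf b_k$ and $\mathsf b_k\mathsf b_k^*$ are bounded by their sum, so

$$
zK_{\rm hi}+W\ge-\frac1z\sum_{k\text{ high}}|\xi_k|\{\mathsf b_k^*,\mathsf b_k\}.
$$

If $\mathsf b=\sum_iX_ic_i$ with spin operators $X_i$, then

$$
\{\mathsf b^*,\mathsf b\}=\sum_iX_iX_i^*+\sum_{i,j}[X_i^*,X_j]c_i^*c_j .
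$$

The spin commutation relations therefore give

$$
\{\mathsf b_k^*,\mathsf b_k\}=\frac{2m^2}L\sum_{k'}\varphi_k(k')^2\,\Xi(k-k')-\frac{2m\operatorname{sgn}J}{SL}\,d\Gamma(\varphi_kV\varphi_k).
$$

Multiply by $|\xi_k|$ and sum over high $k$. In the first term, high $k'$ produce the interaction $\chi$, and low $k'$ produce $R(\rho)$. For the second term, use Lemma 4.3 together with $\|\varphi_k\|\le|\xi_k|^{-1}$ and $\sum_{k\text{ high}}|\xi_k|^{-1}\le CL\log(1/m)$. ∎

We next bound the spin interaction. Since $I_-=I_++\pi$,

$$
(-1)^x\chi(x)=2\int_0^\infty\Big|\frac1L\sum_{k\in I_+}e^{-ikx-t\xi_k}\Big|^2dt\ge0 .
$$

The definition of $\chi$ also gives $\sum_x\chi(x)=0$, $\limsup_L\chi(0)\le2\kappa$, and

$$
D:=\sum_x|\chi(x)|=\frac1{4L}\operatorname{Tr}(1-\Pi)|T|^{-1},\qquad c\log\frac1m\le D\le C\log\frac1m .
$$

Thus each sublattice carries weight $D/2$. By Lemma A.2 (i), $\sum_x\chi(x)^2\le C$.

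Fix $x$. For $y\ne x$ on the same sublattice, use $\boldsymbol\tau_x\cdot\boldsymbol\tau_y\le1$. For the opposite sublattice, use Lemma A.1. Since $\boldsymbol\tau_x^2=1+1/S$, we obtain

$$
\sum_y\chi(x-y)\,\boldsymbol\tau_x\cdot\boldsymbol\tau_y\le D+\frac{\chi(0)}S+\frac CD .
\tag{4.2}
$$

#### Completion of the proof of Theorem 4.1

The inequality $t+m^2/(2t)\le\sqrt{t^2+m^2}+m^4/(8t^3)$ shows that

$$
\tfrac12\operatorname{Tr}(1-\Pi)|T|+m^2DL\le\tfrac12\operatorname{Tr}(1-\Pi)M+Cm^4\rho^{-2}L .
$$

Also $z^{-1}\le1+Cm^{1/3}$. Combining these facts with Lemma 4.2, Lemma 4.4 and (4.2), we get

$$
\mathsf E(H-\mu Q)\ge-\tfrac12\operatorname{Tr}M-\frac{2\kappa m^2}SL-2R(\rho)-\frac{Cm^2L}{\log(1/m)}.
\tag{4.3}
$$

The ground state does not depend on $\rho$, so we may average (4.3) over $[m^{2/3},m^{1/3}]$ with respect to $d\rho/\rho$. The function

$$
(k,k')\longmapsto\frac1{|\xi_k|}\int_{m^{2/3}}^{m^{1/3}}1_{\{|\xi_{k'}|\le\rho<|\xi_k|\}}\frac{d\rho}\rho
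$$

is continuous and is bounded by $|\xi_k|^{-1}\log_+|\xi_k/\xi_{k'}|$. By Lemma A.2 (ii), its sum over $k$ at fixed $k-k'$ is at most $CL$. Since $\sum_q\Xi(q)\le3L$, it follows that $\int R(\rho)\,d\rho/\rho\le Cm^2L$.

The interval has measure $\frac13\log(1/m)$. Letting $L\to\infty$, we conclude that

$$
e(\mu)\ge-f(m)-\frac{2\kappa m^2}S-\frac{Cm^2}{\log(1/m)} . \qquad ∎
$$

### 4.6 Proof of Theorem 1.1

By Section 2.3 and Theorem 1.3, it suffices to verify (1.3) for $\mu=m/2=|J|S/4$.

(i) Theorem 4.1 gives (1.3) for $m\le m_0$, with $m_0$ independent of $S$.

(ii) The lowest eigenvalue of $J\boldsymbol s_x\cdot\boldsymbol S_x$ is at most $-m$ and is attained at $n_x=1$. Adding $-\mu(n_x-1)$ does not change it. Since $\|d\Gamma(T)\|\le2L$, we get $e(0)-e(\mu)\le4$. So (1.3) holds for $m\ge m_1$, with $m_1$ independent of $S$.

(iii) Apply (2.3) and Lemma 2.3 with $\Pi=1$ and $a=m+m/S$. Together with (2.4), this gives

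$$
e(0)-e(\mu)\le f(m+m/S)-f(m)\le m/S .
$$

Hence (1.3) holds throughout $[m_0,m_1]$ once $S$ is large. The other values of $m$ are covered by (i) and (ii). ∎

**Remark 4.5.** Let $m$ be small. If the ground state $\psi$ of $H$ is unique, it is a spin singlet, so $S_x^a\psi\perp\psi$. Moreover

$$
\sum_{x,a}\langle S^a_x\psi,KS^a_x\psi\rangle=-\langle\psi,d\Gamma(V)\psi\rangle\le Cm^{5/4}L
$$

by Lemma 4.3. So the first excitation energy is at most $Cm^{5/4}$.

## 5 The square lattice

### 5.1 The main result in Section 5

Now $d=2$. We fix $m=\lambda/2$, $\mu=m/2$ and $0<\varepsilon<1/7$. Constants may depend on $m$ and $\varepsilon$, but not on $S$ or $L$. Let $B_r=\{x:|x|_\infty\le r\}$.

Lemma 3.1 is not available here, because it would require flux $\pi$ through every plaquette. The following bound replaces Proposition 3.2.

**Proposition 5.1.** *For every $\ell$ there are an $S_0$ and a finitely supported function $F$, with $0\le F\le1$ and $F=1$ on $B_\ell$, such that*

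$$
\pm(1-\varepsilon)^2\mu Q(F)\le K+\varepsilon\mu
$$

*for all $S\ge S_0$ and all large $L$.*

To prove it, we exchange a large piece of the quantum system with a piece of an auxiliary classical system. In two dimensions the cost of the exchange can be made small.

### 5.2 Preliminaries

For $\omega:\Lambda\to\mathbb S^2$, put

$$
h(\omega)=T+m(-1)^x\boldsymbol\sigma\cdot\omega,\qquad\mathcal E(\omega)=\mathsf E\big(d\Gamma(h(\omega))\big)=-\tfrac12\operatorname{Tr}|h(\omega)|,\qquad\mathcal E_0=-\tfrac12\operatorname{Tr}M .
$$

**Lemma 5.2.** *There are $c_1,c_2>0$ such that*

$$
c_1\|\nabla\omega\|^2\le\mathcal E(\omega)-\mathcal E_0\le c_2\|\nabla\omega\|^2 .
\tag{5.1}
$$

*Moreover, for $|F|\le1$,*

$$
d\Gamma(h(\omega))\mp(1-\varepsilon)^2\mu Q(F)\ge\mathcal E_0+\varepsilon c_1\|\nabla\omega\|^2-\varepsilon^{-1}\|\nabla F\|^2 .
\tag{5.2}
$$

*Proof.* Write $h=h(\omega)$. As in Lemma 2.3, $\operatorname{Tr}h^2M^{-1}=\operatorname{Tr}M$. Hence

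$$
\mathcal E(\omega)-\mathcal E_0=\tfrac14\|(|h|-M)M^{-1/2}\|^2_{\rm HS}.
$$

Between eigenvectors of $|h|$ and $M$ with eigenvalues $s$ and $t$, the matrix element of $h^2-M^2$ is $s+t$ times that of $|h|-M$. Here $m\le t\le s+t\le8+2m$. Since $\|h^2-M^2\|^2_{\rm HS}=4m^2\|\nabla\omega\|^2$, we obtain (5.1).

For (5.2), write the left side as

$$
\varepsilon\,d\Gamma(h)+(1-\varepsilon)\big[d\Gamma(h)\mp(1-\varepsilon)\mu Q(F)\big].
$$

Apply (5.1) to the first term, and Lemmas 2.1 and 2.3 to the second. ∎

For integers $1\le r<r'$, let $g_{r,r'}$ equal $1$ on $B_r$, vanish for $|x|_\infty\ge r'$, and be affine in $\log|x|_\infty$ in between. Summing over shells gives

$$
\|\nabla g_{r,r'}\|^2\le12/\log(r'/r).
\tag{5.3}
$$

### 5.3 Proof of Proposition 5.1

Take $F=g_{\ell,r_0}$, with $r_0$ so large that $\|\nabla F\|^2\le\varepsilon^2\mu/3$. A radius $R>r_0$ will be chosen below.

Given any state, measure the spins in $B=B_R$ and put $\omega_x=(-1)^x\operatorname{sgn}(J)\Omega_x$. Let $\gamma$ be the conditional one-particle density matrix, and let $w$ be the conditional exchange energy outside $B$. Let $h_B(\omega)$ be $h(\omega)$ with the exchange field restricted to $B$. By (2.3),

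$$
\langle H\rangle\ge\mathbb E\big[\operatorname{Tr}h_B(\omega)\gamma+w\big]-m|B|/S .
\tag{5.4}
$$

We now estimate the integrand for each fixed outcome $\omega$.

**Step 1: Exchanging the spins.** Let $\Phi(r)$ be the sum of $|\omega_x-\omega_y|^2$ over the bonds contained in $B_r$. Take $r_0\le r<r'\le R$ and put

$$
g=g_{r,r'},\qquad Z=\Phi(r')-\Phi(r)+1/\log(r'/r).
$$

By Lemma B.1 there is an $\alpha:\Lambda\to\mathbb S^2$ with $\alpha=\omega$ on $\{\frac13\le g\le\frac23\}$ and $\|\nabla\alpha\|^2\le CZ$. Define $\omega'$ and $\alpha'$ by exchanging the values of $\omega$ and $\alpha$ on $\{g\ge\frac13\}$. In particular $\|\nabla\alpha'\|^2\ge\Phi(r)$.

**Step 2: Exchanging the electrons.** Let $\vartheta$ equal $\pi/2$ where $g\ge\frac23$, vanish where $g\le\frac13$, and be affine in $g$ in between. Introduce auxiliary fermions $\tilde c_x$ in a Slater ground state of $d\Gamma(h(\alpha))$, with density matrix $\tilde\gamma$. Rotate each pair $(c_x,\tilde c_x)$ through the angle $\vartheta_x$. The two density matrices become

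$$
\gamma'=\cos\vartheta\,\gamma\cos\vartheta+\sin\vartheta\,\tilde\gamma\sin\vartheta,\qquad\tilde\gamma'=\sin\vartheta\,\gamma\sin\vartheta+\cos\vartheta\,\tilde\gamma\cos\vartheta .
$$

The total exchange energy at each site is unchanged. Indeed, where $\vartheta=\pi/2$ both spins and electrons are exchanged, and where $0<\vartheta<\pi/2$ the two spins coincide. Also

$$
(\gamma'+\tilde\gamma')_{xy}=\cos(\vartheta_x-\vartheta_y)(\gamma+\tilde\gamma)_{xy}.
$$

Therefore

$$
\operatorname{Tr}h_B(\omega')\gamma'+\operatorname{Tr}h(\alpha')\tilde\gamma'\le\operatorname{Tr}h_B(\omega)\gamma+\mathcal E(\alpha)+2\|\nabla\vartheta\|^2 .
\tag{5.5}
$$

**Step 3: Comparing energies.** Discard the auxiliary fermions, and prepare the spins in $B$ in the coherent states corresponding to $\omega'$. Nothing outside $B$ has changed, so the variational principle gives

$$
\operatorname{Tr}h_B(\omega')\gamma'+w\ge\mathsf E(H).
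$$

The diagonal blocks of $\tilde\gamma'$ and $\gamma$ agree on the support of $F$. Apply (5.2) to the auxiliary state and the field $\alpha'$, and apply (5.1) to $\alpha$. Then (5.5) yields

$$
\operatorname{Tr}h_B(\omega)\gamma+w-\mathsf E(H)\mp(1-\varepsilon)^2\mu\langle Q(F)\rangle_\gamma\ge\varepsilon c_1\big(\Phi(r)-AZ\big)-\varepsilon\mu/3,
$$

with a constant $A\ge1$.

By Lemma B.2, we can fix $R$ so that, for every $\omega$, some pair $r<r'$ satisfies $AZ\le\Phi(r)+\mu/(3c_1)$. The left side is then at least $-2\varepsilon\mu/3$ for every outcome. Inserting this into (5.4) proves the proposition with $S_0=3m|B_R|/(\varepsilon\mu)$. ∎

### 5.4 Passing to all length scales

We use the Lieb–Robinson bound in the following form [9, 16]:

$$
\|[e^{itH}n_ye^{-itH},\eta_0^+]\|\le Ce^{v|t|-|y|_\infty}.
\tag{5.6}
$$

Its proof uses only that the terms of $H$ are even in the fermions, are supported on sites or bonds, and have norm at most $\max\{2,3m\}$. So $C$ and $v$ are independent of $S$ and $L$.

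**Proposition 5.3.** *There is an $\ell_0$ with the following property. Let $\ell\ge\ell_0$ and $E\ge\varepsilon\mu$. Suppose that $0\le F\le1$, that $F=1$ on $B_\ell$, and that $\|P_EQ(F)P_E\|\le1-\varepsilon$. Then $\Delta_L>E-\varepsilon\mu$.*

*Proof.* Fix a Schwartz function $\phi\ge0$ with $\int\phi=1$ and $\operatorname{supp}\hat\phi\subset[-1,1]$. With $\delta=\ell^{-1/2}$, define the filtered charge

$$
\tilde Q=\int\delta\,\phi(\delta t)\,e^{itH}Q(F)e^{-itH}dt .
$$

It changes the energy by at most $\delta$, and $\|P_E\tilde QP_E\|\le1-\varepsilon$.

We have $[Q,\eta_0^+]=2\eta^+_0$, and $Q-\tilde Q$ is the same time average of $Q(1-F)$. The sum of the left side of (5.6) over $y\notin B_\ell$ is at most $C\ell e^{-\ell/2}$ for $|t|\le\ell/(2v)$. For all $t$, it is at most $C(1+|t|)^2$. The rapid decay of $\phi$ then gives

$$
\|[\tilde Q,\eta_0^+]-2\eta_0^+\|\le C\ell^{-3}.
$$

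Put $a(E')=\|P_{E'}\eta^+_0P_{E'}\|$. Compressing the last estimate, we find

$$
a(E')\le(1-\varepsilon)\,a(E'+\delta)+C\ell^{-3}\qquad(E'+\delta\le E).
$$

After $\lfloor\ell^{1/4}\rfloor$ iterations, $a(E')\le C\ell^{-3}$ for $E'=E-\ell^{-1/4}$.

By pseudospin symmetry and translation invariance, $\|P_{E'}\eta_x^3P_{E'}\|\le a(E')$ for every $x$. Consequently

$$
\|P_{E'}Q(1_{B_{2\ell}})P_{E'}\|\le C/\ell\le1-\varepsilon
$$

if $\ell_0$ is large. This is the hypothesis with $(2\ell,E')$ in place of $(\ell,E)$.

Repeat the argument until the box covers $\Lambda$. The total loss of energy is at most $\sum_{k\ge0}(2^k\ell)^{-1/4}\le\varepsilon\mu$ for large $\ell_0$. Now (2.2) applies. ∎

#### Completion of the proof of Theorem 1.2

Use Proposition 5.1 with $\ell=\ell_0$. For $E=(1-5\varepsilon)\mu$ it gives

$$
\|P_EQ(F)P_E\|\le\frac{1-4\varepsilon}{(1-\varepsilon)^2}\le1-\varepsilon .
$$

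Proposition 5.3 yields $\Delta_L>(1-6\varepsilon)|J|S/4$. Replace $\varepsilon$ by $\varepsilon/6$ and recall Section 2.3. ∎

## 6 Discussion

We have shown that an arbitrarily weak exchange coupling turns the half-filled chain into an insulator, with a gap of order $|J|$. For large spin, the same mechanism operates on the square lattice. Neither proof requires a spin gap or magnetic long-range order.

Several questions remain open.

- For small $S$ and intermediate $|J|$, Theorem 1.3 reduces the charge gap of the chain to the single inequality (1.3), which we have not proved there.
- We do not treat the square lattice at $S=\frac12$, or dimension three.
- Our arguments give no lower bound on the spin gap.

Theorem 1.3 and its proof are unchanged if $U\sum_x(n_x-1)^2$ is added to $H$. The Holstein coupling studied in [15], by contrast, breaks the pseudospin symmetry. Including it would require a replacement for Propositions 3.3 and 5.3.

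## Appendix A: Estimates used in Section 4

The first lemma is a weighted form of Anderson's bound [1].

**Lemma A.1.** *Let $a_y\ge0$ for $y\neq x$, and put $A=\sum a_y>0$ and $B=\sum a_y^2$. Then*

$$
\Big\|\boldsymbol\tau_x\cdot\sum_ya_y\boldsymbol\tau_y\Big\|\le A+4B/A .
$$

*Proof.* The operator $\boldsymbol S_y/S$ is an average of $2S$ Pauli vectors, restricted to their symmetric subspace. By convexity it suffices to treat $X=\boldsymbol\sigma_x\cdot\boldsymbol b$, where $\boldsymbol b=\sum_ya_y\boldsymbol\sigma_y$. For distinct sites, $-3\le\boldsymbol\sigma_y\cdot\boldsymbol\sigma_z\le1$. Hence

$$
X^2=\boldsymbol b^2-2\sum_ya_y^2\,\boldsymbol\sigma_x\cdot\boldsymbol\sigma_y\le(A^2+2B)+6B . \qquad ∎
$$

**Lemma A.2.** *There is an absolute constant $C$ such that:*

*(i) $\sum_x\chi(x)^2\le C$ for large $L$;*

*(ii) $\displaystyle\int_{-\pi}^\pi|\xi_k|^{-1}\log_+|\xi_k/\xi_{k-q}|\,dk\le C$ for every $q$.*

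*Proof.* (i) The Fourier transform of $(-1)^x\chi(x)$ at $r\in[-\pi,\pi]$ is

$$
\frac2L\sum_{k,\,k+r\in I_+}\frac1{\xi_k+\xi_{k+r}} .
$$

It is bounded by $D$. For $0<|r|<\pi$, up to an error $O_m(1/L)$, it is at most

$$
\frac1{4\pi\cos(r/2)}\int_{|u|<(\pi-|r|)/2}\frac{du}{\cos u}\le C\log\frac{2\pi}{|r|}.
$$

The right side is square integrable, so Parseval's identity gives (i).

(ii) It suffices to bound

$$
\int_{-\pi/2}^{\pi/2}\frac1{|\sin u|}\log_+\frac{|\sin u|}{|\sin(u-r)|}\,du,\qquad0<|r|\le\frac\pi2 .
$$

Let $w=u-r$, reduced modulo $\pi$ to $[-\frac\pi2,\frac\pi2]$. Where the integrand is nonzero, $|\sin u|\ge c\max\{|w|,|r|\}$. Since $\log y\le\sqrt{y-1}$ for $y\ge1$, the logarithm is at most $C|r/w|^{1/2}$. The integral is thus bounded by

$$
C\int_{\mathbb R}\frac{|r/w|^{1/2}}{\max\{|w|,|r|\}}\,dw=8C . \qquad ∎
$$

## Appendix B: Two lemmas on classical spin fields

The first lemma uses the projection argument of Hardt, Kinderlehrer and Lin [8].

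**Lemma B.1.** *In the notation of Section 5.3, there is an $\alpha:\Lambda\to\mathbb S^2$ with $\alpha=\omega$ on $\{\frac13\le g\le\frac23\}$ and $\|\nabla\alpha\|^2\le CZ$.*

*Proof.* Let $\zeta=\min\{1,3g,3(1-g)\}$ and $u=\zeta\omega+(1-\zeta)\boldsymbol e_3$. Then $|u|\le1$. The field $u$ varies only on bonds contained in $B_{r'}$ but not in $B_r$. By (5.3), $\|\nabla u\|^2\le CZ$.

For $a\in\mathbb R^3$ with $|a|\le\frac12$, let $\alpha_x$ be the point where the ray from $a$ through $u_x$ meets $\mathbb S^2$. This is defined for almost every $a$. We have $\alpha_x=u_x$ whenever $|u_x|=1$, and

$$
|\alpha_x-\alpha_y|\le C|u_x-u_y|/|u_x-a| .
$$

The average of $|u_x-a|^{-2}$ over $a$ is bounded. Hence some $a$ gives $\|\nabla\alpha\|^2\le C\|\nabla u\|^2$. ∎

**Lemma B.2.** *Given $A\ge1$, $\delta>0$ and an integer $r_0\ge1$, there is an $R$ with the following property. For every $\omega:B_R\to\mathbb S^2$, there are integers $r_0\le r<r'\le R$ such that*

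$$
A\Big(\Phi(r')-\Phi(r)+\frac1{\log(r'/r)}\Big)\le\Phi(r)+\delta .
$$

*Proof.* Put $q=1+1/(2A)$, and define

$$
r_{j+1}=\big\lceil r_j\exp(2Aq^{-j}/\delta)\big\rceil .
$$

The exponents are summable, so $r_j=O(j)$. Let $\Psi_j=\Phi(r_j)+\delta$. If the desired inequality fails for $(r_j,r_{j+1})$, then

$$
A(\Psi_{j+1}-\Psi_j)>\Psi_j-\tfrac12\delta q^j .
$$

Failure for all $j<n$ therefore implies $\Psi_n\ge\delta q^n$, by induction. But $\Phi(r_n)\le8(2r_n+1)^2=O(n^2)$. This is a contradiction for some $n$ independent of $\omega$, and we take $R=r_n$. ∎
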